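\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Ub}{\overline{\mathcal{U}}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{Hodge Numbers of Universal Moduli of Vector Bundles\\ on Stable Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
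\maketitle

\begin{abstract}
We show that the Hodge numbers of the compactified universal moduli space of stable bundles of rank $r$ over $\Mb_{g,n}$ depend on the stability condition precisely when $r\geq 2$, $g\geq 2$ and $(g,n)\neq(2,0)$. This answers a question of Pandharipande, Petersen, Schmitt and Wood in the negative. We also answer their question on the orbifold cohomology of compactified universal Jacobians, in the affirmative.
\end{abstract}

\section{Introduction}

The stable vector bundles of coprime rank $r$ and degree $d$ on a smooth curve form a smooth projective variety. As the curve varies, these varieties fit into a family over $\mathcal{M}_{g,n}$. To extend the family over $\Mb_{g,n}$, one has to decide which sheaves on a reducible curve are to be called stable. Every generic choice $\psi$ of such a stability condition yields a smooth proper Deligne--Mumford stack $\Ub^{r,d}_{g,n}(\psi)$. In rank one, these stacks are fine compactified universal Jacobians.

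Compactifications of this kind are constructed in \cite{Cap,KP} for $r=1$, and in \cite{Gie,NS2,Kau,Sch,Fri} for higher rank; a singular model is given in \cite{Pan}. For $r=1$, the rational cohomology is independent of the stability condition as a Hodge structure. This follows from the support theorem of \cite{MSV}. Pandharipande, Petersen, Schmitt and Wood give a combinatorial proof in \cite{PPSW}, and non-generic stabilities are treated in \cite{Wu}. The cup product, on the other hand, does depend on the stability \cite{BMSY}. Whether the independence of the Hodge numbers persists in higher rank is posed as an open problem in \cite[Question~C]{PPSW}.

We answer this question for all $r$, $d$, $g$ and $n$ for which a generic stability condition exists. The Hodge numbers are independent of $\psi$ if $r=1$, if $g\leq 1$, or if $(g,n)=(2,0)$. In every other case $h^{3,3}$, and with it the sixth Betti number, depends on $\psi$; see Theorem \ref{t:main} and Corollary \ref{c:main}. For instance, if $g\geq 4$, we find two stability conditions for which the values of $h^{3,3}$ differ by exactly $\lfloor r^2/4\rfloor$.

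In Section \ref{s:moduli} we recall the moduli spaces and reduce the problem to counting irreducible components of the fibers over curves with three nodes. The number of components of a fiber is independent of the stability in rank one \cite{OS}, and also for curves without rational components \cite{Tei}. We therefore construct in Section \ref{s:stab} a degenerate polarization which vanishes on certain rational components, and deform it in two opposite directions. The bundles which distinguish the two deformations are produced in Section \ref{s:bundles}, and they are counted in Section \ref{s:hodge}.

The other problem left open in \cite{PPSW}, Question~B, asks whether the Chen--Ruan cohomology of a fine compactified universal Jacobian is independent of degree and stability as a graded vector space. We prove that it is in Section \ref{s:orb}, which can be read separately; see Theorem \ref{t:orb}.

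\section{Moduli of Vector Bundles on Stable Curves}\label{s:moduli}

We work over $\CC$. Fix $g$ and $n$ with $2g-2+n>0$, a rank $r\geq 1$ and a degree $d$, and put $\chi=d+r(1-g)$. Line bundles on the universal curve over $\Mb_{g,n}$ are written additively. We denote by $\omega$ the relative dualizing sheaf and by $p_1,\ldots,p_n$ the markings.

Let $A$ be a $\Q$-line bundle on the universal curve. For an irreducible component $Y$ of a stable pointed curve $C$, let $A_Y$ be the degree of $A$ on $Y$, and let $\deg A=\sum_Y A_Y$. The numbers $A_Y$ depend only on the dual graph of $C$ and are invariant under its automorphisms. If $G$ is a coherent sheaf on $C$ of generic rank $r_Y$ on $Y$, we put $A(G)=\sum_Y r_YA_Y$.

\begin{defn}
A stability condition is a $\Q$-line bundle $\psi$ on the universal curve with $\deg\psi=\chi/r$. A torsion-free sheaf $F$ on $C$ with $\chi(F)=\psi(F)$ is $\psi$-semi-stable if $\chi(G)\leq\psi(G)$ for all subsheaves $G$. It is $\psi$-stable if the inequality is strict whenever $0\neq G\neq F$. We call $\psi$ generic if, on every stable pointed curve, every $\psi$-semi-stable sheaf of rank $r$ on all components is $\psi$-stable.
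\end{defn}

For $r=1$ these are the stability conditions of \cite{KP}, shifted by $\omega/2$. If $H$ is relatively ample and $\psi=\chi H/(r\deg H)$, we recover slope stability with respect to $H$. Tensoring with a line bundle $A$ identifies the (semi-)stable sheaves for $(\chi,\psi)$ with those for $(\chi+r\deg A,\psi+A)$; we call this twisting. Taking $A$ sufficiently ample, we see that every stability condition is a twist of a slope stability. In particular, semi-stability and stability are open conditions.

Let $C'$ be a semi-stable pointed curve with stabilization $f\colon C'\to C$. A vector bundle $E$ on $C'$ is admissible if it has positive degree on every contracted component and if, on every contracted chain, it is a sum of line bundles of non-negative multidegree and total degree at most one. Then $f_*E$ is torsion-free with $\chi(f_*E)=\chi(E)$, and its formation commutes with base change \cite[\S1.1]{Fri}. For generic $\psi$, let
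$$
\Ub(\psi)=\Ub^{r,d}_{g,n}(\psi)
$$
be the stack of pairs $(C',E)$, with $E$ admissible of rank $r$ and degree $d$ and $f_*E$ being $\psi$-stable, rigidified by the scalars.

We use two standard facts about this stack. First, it is open in the rigidified stack of all vector bundles on prestable pointed curves. It is therefore smooth of relative dimension $r^2(g-1)+1$ over the stack of prestable pointed curves. So it is smooth of dimension
$$
N=(r^2+3)(g-1)+n+1,
$$
and the locus where $C'$ has $j$ nodes has codimension $j$. Second, it is a proper Deligne--Mumford stack. Indeed, the moduli space of stable sheaves is proper over $\Mb_{g,n}$ by \cite[Thm.~1.21]{Sim}, and the morphism $(C',E)\mapsto(C,f_*E)$ is representable and proper \cite{NS2,Kau,Sch}. The latter statement is local at the nodes and does not involve the markings.

\begin{lem}\label{l:gcd}
Let $g\geq 1$ and suppose that a generic stability condition exists. Then $\gcd(\chi,r)=1$. If $n=0$, then also $\gcd(\chi,2g-2)=1$.
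\end{lem}

\begin{proof}
A smooth curve of positive genus carries semi-stable bundles of every rank and degree. Taking direct sums gives the first claim.

Let $n=0$, and let $\ell$ be a prime dividing $\chi$ and $2g-2$. If $\ell$ divides $g-1$, let $C$ be a cycle of $\ell$ smooth curves of genus $(g-1)/\ell$. Otherwise $\ell=2$ and $g$ is even, and we let $C$ consist of two smooth curves of genus $g/2$. By symmetry, every stability condition has $\psi_Y=\chi/(r\ell)$ on each component $Y$. Choose on each component a semi-stable bundle of rank $r$ and Euler characteristic $\chi/\ell$. The direct sum of these sheaves is $\psi$-semi-stable but not stable.
\end{proof}

For $g\geq 2$ these conditions are also sufficient. This will follow from Lemma \ref{l:pm}, except when $(g,n)=(2,0)$, where $\psi=\chi\omega/(2r)$ is generic by coprimality.

Consider pairs $(\Gamma,m)$ consisting of a stable graph with three edges and an integer-valued function $m$ on its vertices. Let $\nu(\psi)$ be the number of isomorphism classes of such pairs for which some curve with dual graph $\Gamma$ carries a $\psi$-stable vector bundle of rank $r$ and multidegree $m$.

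\begin{prop}\label{p:count}
Let $\psi$ and $\psi'$ be generic stability conditions which have the same stable sheaves of rank $r$ on all stable curves with at most two nodes. Then
$$
h^{3,3}(\Ub(\psi))-h^{3,3}(\Ub(\psi'))=\nu(\psi)-\nu(\psi'),
$$
and all other Hodge numbers $h^{p,q}$ with $p+q\leq 6$ agree.
\end{prop}

\begin{proof}
Write $e(X)\in\Z[u,v]$ for the Hodge--Deligne polynomial of $H_c^*(X;\Q)$. Let $Z\subseteq\Ub(\psi)$ and $Z'\subseteq\Ub(\psi')$ be the complements of the common open substack $\Ub(\psi)\cap\Ub(\psi')$. Then
$$
e(\Ub(\psi))-e(\Ub(\psi'))=e(Z)-e(Z').
$$
At every point of $Z$ or $Z'$ the curve $C$ has at least three nodes. The locus where $C'$ has at least four nodes has dimension at most $N-4$. At the remaining points, $C'=C$ has exactly three nodes.

A bundle on a nodal curve is a bundle on its normalization together with gluing isomorphisms. Hence the bundles of multidegree $m$ on curves with graph $\Gamma$ form an irreducible stack. Its $\psi$-stable and $\psi'$-stable loci are open, and each is empty or of dimension $N-3$. So it meets $Z$ in dimension $N-3$ exactly when the first locus is non-empty and the second is empty. It follows that the numbers of $(N-3)$-dimensional irreducible components of $Z$ and $Z'$ differ by $\nu(\psi)-\nu(\psi')$.

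If $\dim X\leq k$, then the part of $e(X)$ of total degree at least $2k$ is $(uv)^k$ times the number of $k$-dimensional components of $X$. We apply this with $k=N-3$ and conclude by purity and Poincar\'e duality.
\end{proof}

\section{Stability Conditions near a Degenerate Polarization}\label{s:stab}

In this section and the next we assume that $r\geq 2$, $g\geq 2$ and $(g,n)\neq(2,0)$, and that $\chi$ satisfies the conditions of Lemma \ref{l:gcd}.

An elliptic tail is an unmarked irreducible component of arithmetic genus one which meets the rest of the curve in one point. By our assumption, no two elliptic tails meet. They sweep out a divisor $\Theta$ on the universal curve. We have $\deg\Theta=0$ and $\Theta_Y=-1$ for an elliptic tail $Y$. For any other component, $\Theta_Y$ is the number of elliptic tails meeting $Y$.

Similarly, let $\Delta$ be the sum, over all sets $S$ of at least two markings, of the divisors swept out by the genus zero sides of separating nodes, where the genus zero side carries the markings $S$. Each such node contributes $-1$ to the degree of $\Delta$ on the adjacent component on the genus zero side, and $+1$ on the other adjacent component.

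Put $H=\omega+p_1+\ldots+p_n$ and
$$
P=\begin{cases}
2H-\Theta & \text{if } g\geq 3 \text{ and } (g,n)\neq(3,0),\\
3H-\Theta & \text{if } (g,n)=(3,0),\\
\omega+3(p_1+\ldots+p_n)+2\Delta-\Theta+ap_1 & \text{if } g=2,
\end{cases}
$$
where the integer $a\geq 0$ will be chosen below. Let $M=\deg P$. We call a component $Y$ special if $P_Y=0$.

We single out one stable graph $\Gamma$ with three edges. For $g\geq 3$, it consists of a rational component $R$ joined to two elliptic tails $L_1,L_2$ and to a component $L_3$ of genus $g-2$ which carries all markings. For $g=2$, it consists of a rational component $R$ joined once to an elliptic tail $L$ and twice to a rational component $B$ which carries all markings:
\begin{center}
\begin{tikzpicture}
\node (R) at (0,0) {$R$};
\node (A) at (-1.4,0.6) {$L_1$};
\node (B) at (-1.4,-0.6) {$L_2$};
\node (C) at (1.6,0) {$L_3$};
\draw (R)--(A) (R)--(B) (R)--(C);
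\node (L) at (4.5,0) {$L$};
\node (S) at (6,0) {$R$};
\node (T) at (7.7,0) {$B$};
\draw (L)--(S);
\draw (S) to[bend left] (T);
\draw (S) to[bend right] (T);
\end{tikzpicture}
\end{center}

\begin{lem}\label{l:P}
We have $P_Y\geq 0$ for every component $Y$ of every stable pointed curve $C$. If $Y$ is special, then $\Theta_Y>0$ and $C$ has at least three nodes. Among curves with exactly three nodes, the special components are precisely the components $R$ of curves with graph $\Gamma$.
\end{lem}

\begin{proof}
On an elliptic tail $P$ is positive, so assume that $Y$ is not one.

Let $g\geq 3$. Write $H_Y=2g_Y-2+\Theta_Y+k_Y$, where $g_Y$ is the arithmetic genus and $k_Y$ counts the markings on $Y$ and its remaining intersection points with other components. Thus $H_Y\geq 1$ and $\Theta_Y\leq H_Y+2$. If $P_Y\leq 0$, then $2H_Y\leq\Theta_Y$, so $(H_Y,\Theta_Y)$ is $(1,2)$, $(1,3)$ or $(2,4)$. In the last two cases $g_Y=k_Y=0$. So $C$ is a rational curve with three, respectively four, elliptic tails, $(g,n)$ is $(3,0)$, respectively $(4,0)$, and $P_Y=0$. The case $(1,2)$ gives $P_Y=1$ if $(g,n)=(3,0)$, and $P_Y=0$ otherwise. Here $Y$ is smooth and rational, and $k_Y=1$ counts a node because $g\geq 3$. All claims follow.

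Let $g=2$. As $R$ is unmarked, we may take $a=0$. Let $j$ be the number of markings on $Y$ plus the number of separating nodes on $Y$ whose far side has genus zero. If $Y$ lies on the genus zero side of a separating node, then $j\geq 2$ and $P_Y=3(j-1)>0$. Otherwise
$$
P_Y=w_Y+3j-\Theta_Y,
$$
where $w_Y\geq 0$ is the degree on $Y$ of the dualizing sheaf of the semi-stable curve obtained by removing all genus zero sides. Since $\Theta_Y\leq 2$, this is positive if $j>0$. If $j=0$, the stability of $C$ gives $w_Y\geq 1$ and $\Theta_Y\leq 1$. So $P_Y\geq 0$, with equality only for $w_Y=\Theta_Y=1$. As $n\geq 1$, the component $Y$ is then smooth and rational, and it meets one elliptic tail and has two further nodes. These are non-separating because $j=0$. If $C$ has no other node, its graph is $\Gamma$.
\end{proof}

Next we normalize $\chi$ by twisting, so that
\begin{equation}\label{e:coprime}
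\gcd(\chi,rM)=1.
\end{equation}
For $n=0$ and $g\geq 4$ this already holds, as $M=4g-4$. For $(g,n)=(3,0)$ we have $M=12$; if $3$ divides $\chi$, then it does not divide $r$, and we twist by $\omega$. For $n\geq 1$, twisting by multiples of $p_1$ moves $\chi$ freely in its class modulo $r$, and the Chinese remainder theorem applies.

In genus two we make a more specific choice. Let $\chi_0\in\{1,\ldots,r-1\}$ be the residue of $\chi$ modulo $r$. Choose $a$ such that $M$ is a prime larger than $2r$. Then choose $\chi\equiv\chi_0$ modulo $r$ with
\begin{equation}\label{e:genus2}
\chi_0<2\chi/M<\chi_0+1.
\end{equation}
This is possible because $M/2>r$. Such a $\chi$ is not a multiple of $M$, so \eqref{e:coprime} holds.

For a small rational number $\epsilon>0$ we define
$$
\psi^0=\frac{\chi}{rM}P,\qquad \psi^\pm=\psi^0\pm\epsilon\Theta.
$$
Comparing the two sides of a degenerate stability is a standard device in the variation of GIT quotients \cite{Tha}. It is used in \cite{FR} to obtain moduli of point configurations with different cohomology rings.

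\begin{lem}\label{l:pm}
For small $\epsilon$, the stability conditions $\psi^+$ and $\psi^-$ are generic. Let $F$ be torsion-free of rank $r$ with $\chi(F)=\chi$. Then $F$ is $\psi^+$-stable (respectively $\psi^-$-stable) if and only if it is $\psi^0$-semi-stable and has no non-zero quotient (respectively subsheaf) of Euler characteristic zero supported on special components.
\end{lem}

\begin{proof}
For subsheaves $G\subseteq F$, the numbers $\psi^0(G)$ lie in $\frac{1}{rM}\Z$, and the numbers $\Theta(G)$ are uniformly bounded. So for small $\epsilon$ the sign of $\chi(G)-\psi^\pm(G)$ is that of $\chi(G)-\psi^0(G)$ whenever the latter is non-zero. We may thus assume that $F$ is $\psi^0$-semi-stable, and we need only examine subsheaves $0\neq G\neq F$ with $\chi(G)=\psi^0(G)$. Such a subsheaf is saturated. By \eqref{e:coprime}, the integer $P(G)$ is divisible by $rM$, and by Lemma \ref{l:P} it lies between $0$ and $rM$.

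If $P(G)=0$, then $G$ is supported on special components and $\chi(G)=0$. As $\Theta(G)>0$, we get $\psi^-(G)<\chi(G)<\psi^+(G)$. If $P(G)=rM$, then $F/G$ is supported on special components and $\chi(F/G)=0$. As $\Theta(G)=-\Theta(F/G)<0$, we get $\psi^+(G)<\chi(G)<\psi^-(G)$. Conversely, every subsheaf or quotient as in the statement arises from such a $G$. Equality with $\psi^\pm(G)$ never occurs, which gives genericity.
\end{proof}

Let $F$ be a $\psi^0$-semi-stable vector bundle on a curve with graph $\Gamma$, and write $F|_R=\bigoplus_i\OO(a_i)$. The subsheaves of $F$ supported on $R$ are those of $\bigoplus_i\OO(a_i-3)$, and the torsion-free quotients supported on $R$ are those of $F|_R$. As $\psi^0_R=0$, we have $-1\leq a_i\leq 2$. By Lemma \ref{l:pm}, the bundle $F$ is $\psi^+$-stable if and only if all $a_i\geq 0$, and it is $\psi^-$-stable if and only if all $a_i\leq 1$.

A general bundle with the same multidegree $m$ as $F$ is again $\psi^0$-semi-stable, and its $a_i$ differ by at most one. It is therefore $\psi^+$-stable exactly when $m_R\geq 0$, and $\psi^-$-stable exactly when $m_R\leq r$. On all other curves with at most three nodes the two stabilities agree. Proposition \ref{p:count} now gives the following formula.

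\begin{cor}\label{c:diff}
Let $\mathcal{S}$ be the set of $\Aut(\Gamma)$-orbits of multidegrees of $\psi^0$-semi-stable vector bundles of rank $r$ on curves with graph $\Gamma$. Then
$$
h^{3,3}(\Ub(\psi^+))-h^{3,3}(\Ub(\psi^-))=\#\{m\in\mathcal{S}\mid m_R>r\}-\#\{m\in\mathcal{S}\mid m_R<0\}.
$$
\end{cor}

\section{Semi-Stable Bundles on Curves with Three Nodes}\label{s:bundles}

Let $C$ be a curve with graph $\Gamma$, and let $F$ be a vector bundle of rank $r$ on $C$ with $\chi(F)=\chi$. We record its multidegree through the numbers
$$
x_Y=\chi(F|_Y)-r\psi^0_Y\quad(Y\neq R),\qquad k=\sum_{Y\neq R}x_Y.
$$
From $\chi=\sum_Y\chi(F|_Y)-3r$ we get $m_R=2r-k$. So $k$ is an integer, and the two conditions in Corollary \ref{c:diff} read $k<r$ and $k>2r$. If $F$ is $\psi^0$-semi-stable, then its quotient $F|_Y$ and its subsheaf $F|_Y(-Y\cap R)$ show that
\begin{equation}\label{e:basic}
0\leq x_Y\leq r\cdot\#(Y\cap R).
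\end{equation}

To construct semi-stable bundles with $k<r$, we need semi-stable parabolic bundles, in the sense of \cite{MS}, on the components of positive genus. Here is a direct construction.

\begin{lem}\label{l:par}
Let $L$ be a smooth projective curve of positive genus and let $q\in L$. Let $0<k<r$ be an integer, and let $\alpha\in\Q$ and $\beta\in[0,1]$ satisfy $r\alpha+k\beta\in\Z$. Then there are a bundle $E$ of rank $r$ with $\chi(E)=r\alpha+k\beta$ and a surjection $A\colon E_q\to\CC^k$ from its fiber such that every subbundle $G\subseteq E$ satisfies
$$
\chi(G)\leq\alpha\rk G+\beta\dim A(G_q).
$$
\end{lem}

\begin{proof}
Choose a connected \'etale cover $f\colon\tilde L\to L$ with Galois group $\Z/r$, and a line bundle $\Lambda$ on $\tilde L$ with $\chi(\Lambda)=r\alpha+k\beta$. Put $E=f_*\Lambda$. Its fiber $E_q$ is the sum of the lines $\Lambda_y$ for $y\in f^{-1}(q)$. Let $A$ be the projection to the summands indexed by a $k$-element subset $K\subseteq f^{-1}(q)$.

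Let $G$ have rank $\rho$, and put $j=\dim A(G_q)$. As $f^*E=\bigoplus_{\sigma\in\Z/r}\sigma^*\Lambda$, there is a $\rho$-element subset $I\subseteq\Z/r$ for which $f^*G\to\bigoplus_{\sigma\in I}\sigma^*\Lambda$ is generically an isomorphism. For $y\in f^{-1}(q)$ let $i_y=\#\{\sigma\in I\mid\sigma y\in K\}$. At $y$, the corresponding $i_y$ coordinates of this map factor through $A$. So its cokernel has length at least $\max(0,i_y-j)\geq\beta(i_y-j)$ at $y$. Since $\sum_y i_y=\rho k$, we obtain
$$
r\chi(G)=\chi(f^*G)\leq\rho\chi(\Lambda)-\beta(\rho k-rj)=r(\alpha\rho+\beta j).\qedhere
$$
\end{proof}

We glue as in \cite{NS1}. Fix $0<k<r$. Suppose we are given bundles $E_Y$ of rank $r$ on the components $Y\neq R$, with $\sum_Y\chi(E_Y)=\chi+k$, and at each node $q\in Y\cap R$ a surjection $A_q$ from $E_{Y,q}$ to the fiber of $\OO_R(1)^k$. Lift each $A_q$ to an isomorphism onto the fiber of $\OO_R(2)^{r-k}\oplus\OO_R(1)^k$. This defines a vector bundle $F$ on $C$ with $\chi(F)=\chi$ and an exact sequence
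$$
0\to\OO_R(-1)^{r-k}\to F\to F'\to 0.
$$
Here $F'\subseteq\OO_R(1)^k\oplus\bigoplus_Y E_Y$ consists of the sections with $A_q(s_Y(q))=s_R(q)$ at all nodes. The left-hand term is $\psi^0$-semi-stable, so $F$ is $\psi^0$-semi-stable as soon as $F'$ is.

To test $F'$, it suffices to consider the subsheaves $G=F'\cap(G_R\oplus\bigoplus_Y G_Y)$, for subbundles $G_R\subseteq\OO_R(1)^k$ and $G_Y\subseteq E_Y$ of ranks $\rho_R$ and $\rho_Y$. For these we have $\chi(G_R)\leq 2\rho_R$ and
\begin{equation}\label{e:chi}
\chi(G)=\chi(G_R)+\sum_{Y\neq R}\chi(G_Y)-\sum_qD_q,\qquad D_q=\dim\big(G_{R,q}+A_q(G_{Y,q})\big).
\end{equation}
Suppose that $(E_Y,A_q)$ is supplied by Lemma \ref{l:par}, with $\alpha=\psi^0_Y$ and some $\beta$. Since $D_q\geq\beta\dim A_q(G_{Y,q})+(1-\beta)\rho_R$, we then have
\begin{equation}\label{e:leg}
\chi(G_Y)-D_q\leq\rho_Y\psi^0_Y-(1-\beta)\rho_R.
\end{equation}

\begin{prop}\label{p:star}
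Let $g\geq 3$. Let $x_i\in-r\psi^0_{L_i}+\Z$ satisfy $0<x_i<r$ for $i=1,2,3$, and suppose that $k=x_1+x_2+x_3$ is smaller than $r$ or larger than $2r$. Then there is a $\psi^0$-semi-stable vector bundle on $C$ with $x_{L_i}=x_i$ for all $i$.
\end{prop}

\begin{proof}
Let $k<r$. Apply Lemma \ref{l:par} on $L_i$ with $\beta_i=x_i/k$, and glue. As $\sum_i(1-\beta_i)=2$, formulas \eqref{e:chi} and \eqref{e:leg} yield
$$
\chi(G)\leq 2\rho_R+\sum_i\rho_{L_i}\psi^0_{L_i}-2\rho_R=\psi^0(G).
$$

Only the vanishing of $\psi^0_R$ entered this argument, so it applies to $-\psi^0$ as well. The duality $\mathcal{H}om(-,\omega_C)$ is exact on torsion-free sheaves, preserves ranks and changes the sign of $\chi$. Hence it exchanges $(-\psi^0)$-semi-stable and $\psi^0$-semi-stable bundles. It replaces $x_i$ by $r-x_i$, which settles the case $k>2r$.
\end{proof}

\begin{prop}\label{p:two}
Let $g=2$. Every $\psi^0$-semi-stable vector bundle of rank $r$ on $C$ has $k\leq 2r$, and there is one with $k=r-1$.
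\end{prop}

\begin{proof}
Put $b=(\chi-\chi_0)/r\in\Z$ and $c=(2\chi/M-\chi_0)/r$. By \eqref{e:genus2} we have $0<rc<1$. As $P_L=2$ and $P_B=M-2$, we get
$$
r\psi^0_L=\chi_0+rc,\qquad\psi^0_B=b-c.
$$
Let $F$ be semi-stable and write $F|_B=\bigoplus_i\OO(b_i)$. The subsheaf $\OO_B(b_i-2)$ gives $b_i-1\leq b-c$, so $b_i\leq b$. Hence $x_B\leq r+rc$. With \eqref{e:basic} this gives $k<2r+1$.

Now let $k=r-1$. On $L$ apply Lemma \ref{l:par} with $\beta=1-rc/(r-1)$, so that $\chi(E_L)=\chi_0+r-1$. On $B$ take $E_B=\OO(b-1)\otimes\CC^r$. Then $\chi(E_L)+\chi(E_B)=\chi+k$, as required. At the two nodes $q_1,q_2\in B\cap R$, trivialize the fibers of $\OO_B(b-1)$ and $\OO_R(1)$. Let $A_1,A_2\colon\CC^r\to\CC^{r-1}$ forget the last and the first coordinate, respectively. By \eqref{e:chi} and \eqref{e:leg},
$$
\chi(G)-\psi^0(G)\leq c\Big(\rho_B-\frac{r}{r-1}\rho_R\Big)-\delta,
$$
where
$$
\delta=\big(2\rho_R-\chi(G_R)\big)+\big(b\rho_B-\chi(G_B)\big)+(D_{q_1}-\rho_R)+(D_{q_2}-\rho_R)
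$$
is a sum of four non-negative integers. If $\delta\geq 1$, the right-hand side is negative, because $c\rho_B<1$.

If $\delta=0$, then $G_R=\OO(1)\otimes V$ and $G_B=\OO(b-1)\otimes W$ for subspaces with $A_1W+A_2W\subseteq V$. We are done if $\dim W\leq\dim V$. Otherwise $A_2-zA_1$ has non-zero kernel on $W$ for every $z\in\CC$. So $W$ contains all the vectors $(1,z,\ldots,z^{r-1})$. This forces $W=\CC^r$ and $V=\CC^{r-1}$, and the right-hand side is zero.
\end{proof}

\section{The Hodge Numbers}\label{s:hodge}

We can now compare the two moduli spaces.

\begin{thm}\label{t:main}
Let $r\geq 2$, $g\geq 2$ and $(g,n)\neq(2,0)$. Suppose that $\gcd(r,d)=1$ and, if $n=0$, that $\gcd(d+r(1-g),2g-2)=1$. Then there are generic stability conditions $\psi^+$ and $\psi^-$ with
$$
h^{3,3}\big(\Ub^{r,d}_{g,n}(\psi^+)\big)\neq h^{3,3}\big(\Ub^{r,d}_{g,n}(\psi^-)\big).
$$
For $g\geq 3$ the two numbers differ by $\lfloor r^2/4\rfloor$, unless $(g,n)=(3,0)$, where they differ by the number of partitions of $r-2$ into at most three parts. The sixth Betti numbers differ by the same amount.
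\end{thm}

\begin{proof}
Twisting does not change the moduli spaces, so we may normalize $\chi$ and take $\psi^\pm$ as in Section \ref{s:stab}. The claim on Betti numbers is part of Proposition \ref{p:count}. If $g=2$, then by Proposition \ref{p:two} the first set in Corollary \ref{c:diff} is non-empty and the second is empty.

Let $g\geq 3$. As $0<P_{L_i}<M$, the number $r\psi^0_{L_i}=\chi P_{L_i}/M$ is not an integer, by \eqref{e:coprime}. Let $\theta_i\in(0,1)$ be the fractional part of $-r\psi^0_{L_i}$. The sum $\theta=\theta_1+\theta_2+\theta_3$ is an integer, so it is $1$ or $2$. By \eqref{e:basic} and Proposition \ref{p:star}, the semi-stable multidegrees with $k<r$ are exactly those given by
$$
x_i=\theta_i+y_i,\qquad y\in\Z_{\geq 0}^3,\quad y_1+y_2+y_3\leq r-1-\theta.
$$
Those with $k>2r$ are exactly those given by
$$
r-x_i=1-\theta_i+y_i,\qquad y\in\Z_{\geq 0}^3,\quad y_1+y_2+y_3\leq r-4+\theta.
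$$
Both parametrizations are $\Aut(\Gamma)$-equivariant. The two bounds are $r-2$ and $r-3$, in one order or the other. Up to sign, the difference in Corollary \ref{c:diff} is therefore the number of $\Aut(\Gamma)$-orbits on
$$
\{y\in\Z_{\geq 0}^3\mid y_1+y_2+y_3=r-2\}.
$$
For $(g,n)=(3,0)$ the group is $S_3$. Otherwise it is generated by the exchange of $y_1$ and $y_2$, and the number of orbits is $\sum_{j=0}^{r-2}(\lfloor j/2\rfloor+1)=\lfloor r^2/4\rfloor$.
\end{proof}

\begin{rem}
The class of stability conditions in higher rank is not spelled out in \cite{PPSW}. The negative answer does not hinge on our choice of it: after twisting by a sufficiently ample line bundle, $\psi^+$ and $\psi^-$ are both ordinary slope stabilities, for the same rank and degree, with respect to two relatively ample polarizations.
\end{rem}

In genus one no such dependence occurs. The proof uses the Goresky--MacPherson bound on supports, cf.\ \cite[\S7.3]{Ngo}.

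\begin{prop}\label{p:one}
For $g=1$ the Hodge structure $H^*(\Ub(\psi);\Q)$ is independent of the generic stability condition $\psi$.
\end{prop}

\begin{proof}
Consider $\pi\colon\Ub(\psi)\to\Mb_{1,n}$. Over $\mathcal{M}_{1,n}$ it is a smooth family of connected curves which does not depend on $\psi$. The semi-stable curves with a given stabilization and $j$ contracted components form a stack of dimension $-j$. So all fibers of $\pi$ have dimension at most one, and their one-dimensional components correspond to the multidegrees of stable vector bundles on the stable curve.

On a curve with one node there is at most one such multidegree. This is clear if the curve is irreducible. Otherwise it has a smooth rational component $Y$. For a summand $\OO(a)$ of $F|_Y$, the subsheaf $\OO_Y(a-1)$ and the quotient $\OO_Y(a)$ give $a<\psi_Y<a+1$, which determines $a$.

By the decomposition theorem \cite{Sai}, the complex $R\pi_*\Q[N]$ is a sum of shifts $K[-j]$ of simple Hodge modules. Suppose that one of them has support $Z\neq\Mb_{1,n}$. Then $Z$ lies in the boundary, and by duality we may assume $j\geq 0$. At a general point of $Z$ this summand contributes to $R^i\pi_*\Q$ with $i=1+\operatorname{codim}Z+j$. Hence $Z$ is a boundary divisor and $i=2$. But the stalk of $R^2\pi_*\Q$ at such a point has dimension at most one, and it is exhausted by the constant summand which extends $R^2\pi_*\Q|_{\mathcal{M}_{1,n}}$. This is a contradiction. So all summands have full support, and $R\pi_*\Q$ is determined by its restriction to $\mathcal{M}_{1,n}$.
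\end{proof}

Three cases remain. For $r=1$ the independence is \cite[Thm.~1.2]{PPSW}. For $g=0$ and $r\geq 2$ the stack $\Ub(\psi)$ is empty, because its dense open part over $\mathcal{M}_{0,n}$ is. For $(g,n)=(2,0)$, every reducible stable curve is a specialization of one whose graph has a symmetry exchanging the two components, so all stability conditions have the same multidegrees. Together with Lemma \ref{l:gcd}, this completes the classification.

\begin{cor}\label{c:main}
Fix $r$, $d$, $g$ and $n$ for which a generic stability condition exists. The Hodge numbers of $\Ub^{r,d}_{g,n}(\psi)$ are independent of the generic stability condition $\psi$ if and only if $r=1$, or $g\leq 1$, or $(g,n)=(2,0)$.
\end{cor}

\section{Orbifold Cohomology in Rank One}\label{s:orb}

We now let $r=1$ and allow all fine compactified universal Jacobians $\Jb^d_{g,n}(\sigma)$ in the sense of Pagani and Tommasi \cite{PT}. These are smooth proper Deligne--Mumford stacks, open in the rigidified stack of admissible line bundles. For $n=0$ they exist exactly when $\gcd(d+1-g,2g-2)=1$; see \cite[\S1.2, \S3.2]{PPSW}.

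For a smooth proper Deligne--Mumford stack $\mathcal{X}$ put $e_{\mathrm{orb}}(\mathcal{X})=\sum_S(uv)^{\operatorname{age}(S)}e(S)$, where $S$ runs through the components of the inertia stack. This polynomial determines the Chen--Ruan Hodge numbers, since every contribution to $u^pv^q$ has the sign $(-1)^{p-q}$. We use two results of Yasuda \cite{Yas}.
\begin{enumerate}
\item[(a)] If two such stacks receive proper birational morphisms from one smooth Deligne--Mumford stack, with the same relative canonical divisor, then they have the same $e_{\mathrm{orb}}$.
\item[(b)] Let $\mathcal{X}$ have trivial generic stabilizer. Let $X$ be a resolution of its coarse space such that $K_X-K_{\mathcal{X}}=\sum_ja_jD_j$ has simple normal crossings, where $K_{\mathcal{X}}$ is descended to a $\Q$-divisor class and pulled back to $X$. Then $a_j>-1$ and
\begin{equation}\label{e:stringy}
e_{\mathrm{orb}}(\mathcal{X})=\sum_Je(D_J^\circ)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j+1}-1},
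\end{equation}
where $D_J^\circ$ is the set of points lying on exactly the divisors $D_j$ with $j\in J$.
\end{enumerate}
For $n=0$ we also use $p$-adic integration. The comparison of torsors by their volumes is due to Groechenig, Wyss and Ziegler \cite{GWZ}, and the passage from volumes to stringy Hodge numbers is due to Ito \cite{Ito}.

\begin{thm}\label{t:orb}
The Chen--Ruan Hodge numbers of $\Jb^d_{g,n}(\sigma)$ are independent of $d$ and $\sigma$. In particular, so is the Chen--Ruan cohomology as a graded $\Q$-vector space.
\end{thm}

\begin{proof}
Let $\mathcal{J}$ and $\mathcal{J}'$ be two such stacks, of degrees $d$ and $d'$. Let $\mathcal{K}$ be the tensor product of the canonical bundle of $\Mb_{g,n}$ with the determinant of the Hodge bundle. The open part of $\mathcal{J}$ which parametrizes line bundles on stable curves is smooth over $\Mb_{g,n}$, and its relative cotangent bundle is the pull-back of the Hodge bundle. Its complement has codimension at least two. Hence the canonical bundle of $\mathcal{J}$ is the pull-back of $\mathcal{K}$. Over $\mathcal{M}_{g,n}$ this identification is given by translation-invariant forms.

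Suppose that $n\geq 1$, or that $d\equiv d'$ modulo $2g-2$. Then twisting by a multiple of $p_1$ or of $\omega$ gives an isomorphism between $\mathcal{J}$ and $\mathcal{J}'$ over $\mathcal{M}_{g,n}$ which respects these identifications. On a resolution of the closure of its graph in $\mathcal{J}\times_{\Mb_{g,n}}\mathcal{J}'$, the two relative canonical divisors therefore agree, and (a) applies.

For $(g,n)=(2,0)$ both degrees are even, so it remains to treat $n=0$ and $g\geq 3$. By the case just settled, we may assume that both stacks are given by slope stability for $\omega$. They are then defined over $\Q$ and have projective coarse spaces \cite{Cap,Pan}. Both $d$ and $d'$ are coprime to $g-1$ and have the parity of $g$. So they generate the same subgroup of $\Z/(2g-2)$.

Let $V\subseteq\mathcal{M}_g$ be the locus of curves without non-trivial automorphisms. Choose over $\Q$ a resolution $X$ as in (b) which contains $\mathcal{J}|_V$ as an open subset. Choose $t>0$ such that $\mathcal{K}^{\otimes t}$ descends to the coarse space $\overline{M}_g$, and spread everything out over $\Z$ away from finitely many primes. For large $p$, the local generators $s$ of $\mathcal{K}^{\otimes t}$ define a measure $|s|^{1/t}$ on $X(\Q_p)$. Integrating over each residue disc, we find that its total mass is
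\begin{equation}\label{e:volume}
p^{-N}\sum_J\#D_J^\circ(\FF_p)\prod_{j\in J}\frac{p-1}{p^{a_j+1}-1}.
\end{equation}

The complement of $\mathcal{J}|_V$ has measure zero. By Fubini's theorem, the mass is thus also an integral, over curves $C\in V(\Q_p)$, of the volume of $\Pic^d_C(\Q_p)$. The measure on the base and the invariant forms on the fibers can be chosen independently of $d$. The integers $i$ with $\Pic^i_C(\Q_p)\neq\emptyset$ form a group which contains $2g-2$, so it contains $d$ if and only if it contains $d'$. Consequently $\Pic^d_C(\Q_p)$ and $\Pic^{d'}_C(\Q_p)$ are both empty or are translates of each other. Hence \eqref{e:volume} has the same value for $\mathcal{J}$ and $\mathcal{J}'$.

Subtract the two expressions and clear denominators. Since $ta_j\in\Z$, this yields classes $Z_0,\ldots,Z_{t-1}$ in the Grothendieck ring of varieties over $\Q$ such that
$$
\sum_{i=0}^{t-1}p^{i/t}\,\#Z_i(\FF_p)=0
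$$
for all large $p$. The same manipulation of \eqref{e:stringy} shows that $\sum_i(uv)^{i/t}e(Z_i)$ equals $e_{\mathrm{orb}}(\mathcal{J})-e_{\mathrm{orb}}(\mathcal{J}')$ times a non-zero factor. The numbers $p^{i/t}$ are linearly independent over $\Q$, so $\#Z_i(\FF_p)=0$ for all $i$ and all large $p$. By \cite[Thm.~1.3]{Ser}, the point counts of $Z_i$ then vanish over all finite fields of large characteristic. By Katz's theorem \cite[Thm.~6.1.2]{HRV}, this implies $e(Z_i)=0$. We conclude that $e_{\mathrm{orb}}(\mathcal{J})=e_{\mathrm{orb}}(\mathcal{J}')$.
\end{proof}

\end{document}
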